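\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[Sharp gradient estimates]{Sharp constants in the gradient estimate for minimal Lagrangian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal interior Hessian bound for the two dimensional special
Lagrangian equation, up to an absolute factor for every phase and every
height, and with the exact leading constant for large heights. The bound comes
from a best possible inequality of Schwarz type. For minimal surfaces that
need not be Lagrangian, we show that the height controls the gradient exactly
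when it stays below a threshold given by the catenoid.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how large the Hessian can be at the center of a
disk for a solution of the special Lagrangian equation
\begin{equation}
\arctan\lambda_1+\arctan\lambda_2=\Theta. \label{sl}
\end{equation}
Here $\lambda_1,\lambda_2$ denote the eigenvalues of $D^2u$, and the phase
$\Theta$ is constant. By Harvey and Lawson [HL], the equation says that the
Lagrangian surface $(x,Du(x))\subset\R^2\times\R^2$ is minimal. The height of
this surface is $|Du|$ and its slope is $|D^2u|$. Changing $u$ to $-u$ if
necessary, we take $0\le\Theta<\pi$. Our estimates are the following.

\begin{theorem}\label{T1}
Suppose that $u$ is smooth and satisfies \eqref{sl} on
$\overline{B}_R\subset\R^2$. Set $N=R^{-2}(\max_{\overline B_R}u-u(0))$, so
that $N\le\max_{\overline B_R}|Du|/R$. Then
\begin{equation}
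|D^2u(0)|\le 25\,\frac{\sinh\left(\frac{\pi}{2}N\sin\Theta\right)}{\sin\Theta},
\label{uniform}
\end{equation}
where the quotient means $\pi N/2$ if $\Theta=0$. Moreover, if $\Theta>0$ and
$\xi$ is a unit eigenvector of $D^2u(0)$ with eigenvalue $\lambda$, then
\begin{equation}
\lambda\sin\Theta+\cos\Theta\le\sinh\left[\frac{\pi}{2}\left(
\frac{u_\xi(R\xi)-u_\xi(-R\xi)}{2R}\,\sin\Theta+\cos\Theta\right)\right].
\label{exact}
\end{equation}
Inequality \eqref{exact} is best possible at every value: for each
$\Theta\in(0,\pi)$ and each $\mu>0$, there is a sequence of solutions along
which both sides tend to $\mu$.
\end{theorem}

For example, when $\Theta=\pi/2$ the equation is $\det D^2u=1$, and
\eqref{exact} gives
\[
|D^2u(0)|\le\sinh\Big(\frac{\pi}{2R}\max_{\overline B_R}|Du|\Big).
\]

Interior Hessian bounds for \eqref{sl} go back to Heinz [H]. With
$M=\max|Du|/R$, Warren and Yuan [WY, Theorem 1.1] proved
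\begin{equation}
|D^2u(0)|\le C\exp(CM^2)\quad\text{and}\quad
|D^2u(0)|\le C\exp\big(CM/\sin^{3/2}\Theta\big), \label{WY}
\end{equation}
and they bounded $M$ by the oscillation of $u$ on a larger disk
[WY, Theorem 1.2]. Wang and Yuan [WdY], who treated critical and supercritical
phases in higher dimensions, observed that a minimal surface of Finn [F]
forces exponential growth in $M$ when $\Theta=\pi/2$. Mooney and Shankar [MS]
gave explicit examples with exponential growth for every nonzero phase.

Estimate \eqref{uniform} contains both bounds in \eqref{WY}, and it needs only
a one-sided bound for $u$ on the same disk. It also shows that the coefficient
of $M$ in the exponent, which blows up in \eqref{WY} as $\Theta$ approaches
$0$ or $\pi$, in fact tends to zero there. The next theorem says that this
coefficient is exactly $\frac\pi2\sin\Theta$, and that only the number $25$ in
\eqref{uniform} can be improved. Let
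\[
\Lambda(\Theta,M)=\sup\big\{|D^2u(0)|:\ u\in C^\infty(B_1)\text{ solves
\eqref{sl}},\ |Du|\le M\big\}.
\]
As we shall see, such solutions exist precisely when $M\ge\tan(\Theta/2)$.

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that, for all $\Theta\in[0,\pi)$ and
$M\ge\tan(\Theta/2)$,
\begin{equation}
\frac1C\,\frac{\sinh\left(\frac\pi2M\sin\Theta\right)}{\sin\Theta}
\le\Lambda(\Theta,M)\le
25\,\frac{\sinh\left(\frac\pi2M\sin\Theta\right)}{\sin\Theta}. \label{twosided}
\end{equation}
As $M\sin\Theta\to\infty$ we have, uniformly in $\Theta\in(0,\pi)$,
\begin{equation}
\Lambda(\Theta,M)=\big(\kappa(\Theta)+o(1)\big)
\frac{\exp\left(\frac\pi2M\sin\Theta\right)}{\sin\Theta}. \label{asymp}
\end{equation}
Here $1/\kappa(\Theta)=\pi\lim_{t\to-\infty}e^{-\pi t/2}P(0,t)$, where
$P(s,t)$ is the bounded harmonic function on
$\{|s|<1,\ t<\cos\Theta\sqrt{1-s^2}\}$ with boundary values $\sqrt{1-s^2}$. In
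particular, in terms of the Bessel function $J_1$,
\[
\kappa(\pi/2)=\frac{1}{2\pi J_1(\pi/2)}\approx0.281.
\]
\end{theorem}

It is natural to ask whether the Lagrangian condition can be dropped. M.-T.
Wang [W] proved a gradient estimate in any codimension for area decreasing
minimal graphs, and the work of Gregori [G] is quoted in [WY] as a gradient
bound in terms of the height for two dimensional minimal graphs of any
codimension. We show that the height by itself suffices only up to a sharp
threshold. Set
\[
M_*=\min_{r>0}\ r\cosh(1/r)=1.5088\ldots.
\]

\begin{theorem}\label{T3}
For each $M<M_*$ there is a constant $C(M)$, independent of $k$, such that
$|Df(0)|\le C(M)$ for every smooth map $f:B_R\subset\R^2\to\R^k$ with minimal
graph and $|f|\le MR$. For $M\ge M_*$ and any $k\ge2$ there is no such
constant.
\end{theorem}

The proofs run as follows. Every nonzero phase reduces to the equation
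$\det D^2w=1$. We compare $w$ with explicit solutions on kites inscribed in the
disk, which agree with $w$ to second order at the origin. A single kite gives a
lower bound for the gradient at one of two opposite boundary points, without
saying which. A connectedness argument along a curve of kites gives both bounds
at once, and an elementary inequality shows that the square is the worst kite.
This proves \eqref{exact}. Integrating it over a family of ellipses, and using
a Lewy rotation as in [WY] for nearly quadratic solutions, we obtain
\eqref{uniform}. For \eqref{asymp} we make a similar comparison after a partial
Legendre transform. Theorem \ref{T3} is proved by compactness.

The idea of comparing with a Scherk type surface at a point of high order
contact comes from Finn [F] and Finn--Osserman [FO]; see [DK] for a recent use
of quadrilaterals in curvature estimates. Finn also found the constant $\pi/2$
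in the gradient estimate for minimal graphs in $\R^3$. Such a graph gives rise
to a solution of $\det D^2w=1$, but its height is a different quantity from
$Dw$. Solutions on polygons like ours are known as surface tensions of dimer
models [KOS]. As in [MS], the examples for Theorem \ref{T2} are partial
Legendre transforms of harmonic functions. Those for Theorem \ref{T3} are among
the entire minimal graphs described by Osserman [O, \S5]. We do not determine
the exact value of $\Lambda(\Theta,M)$ at finite $M$, nor the sharp constants in
higher dimensions.

\textbf{Notation.} $B_R$ is the open disk of radius $R$ about the origin,
$e_1,e_2$ is the standard basis of $\R^2$, and $\D$ is the unit disk in the
plane of the parameter $z=s+it$. The norm of a matrix is the operator norm.
Subscripts on $u,w,W$ denote derivatives. A solution on a closed set means a
solution in a neighborhood of that set. The set of subgradients of a convex
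function $W$ at $q$ is $\partial W(q)$.

\section{Preliminary inequalities and comparison solutions}

Let $0<\Theta<\pi$, and put
\begin{equation}
\sigma=\sin\Theta,\qquad c=\cos\Theta,\qquad w=\sigma u+\frac c2|x|^2.
\label{defw}
\end{equation}
If $\theta_j=\arctan\lambda_j$ and $\theta_1+\theta_2=\Theta$, then the
eigenvalues of $D^2w$ are $\cos\theta_2/\cos\theta_1$ and its reciprocal. As
$\theta_1$ runs over $(\Theta-\pi/2,\pi/2)$, this quotient runs over
$(0,\infty)$. Hence \eqref{sl} is equivalent to
\begin{equation}
\det D^2w=1,\qquad D^2w>0. \label{MA}
\end{equation}
Smooth solutions of \eqref{MA} are real analytic. Since $\Theta\geq0$, the norm
of $D^2u$ is its largest eigenvalue, and so
\begin{equation}
\sigma|D^2u|=|D^2w|-c. \label{norms}
\end{equation}

We begin with two classical facts about harmonic functions.

\begin{lemma}\label{Lsign}
Let $v$ be a bounded measurable function on $\partial\D$ that is nonnegative on
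an arc and nonpositive on the complementary arc. If its Poisson integral
vanishes at $0$ together with its gradient, then $v=0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $v$ is orthogonal on $\partial\D$ to all affine functions. There
is an affine function that is positive almost everywhere on the first arc and
negative almost everywhere on the second.
\end{proof}

\begin{lemma}\label{Lrep}
Let $x=x(z)$ be a diffeomorphism between simply connected plane domains, with
Jacobian $J>0$. Suppose that $x_1+iy_2$ and $x_2-iy_1$ are holomorphic in $z$.
Then $y=DW(x)$ for a solution $W$ of \eqref{MA}, and
\[
W_{22}=|\nabla x_1|^2/J,\qquad W_{12}=-\nabla x_1\cdot\nabla x_2/J.
\]
\end{lemma}

\begin{proof}
The Cauchy--Riemann equations read $dy_2=*dx_1$ and $dy_1=-*dx_2$. Therefore
\begin{gather*}
dx_2\wedge dy_2=-dx_1\wedge dy_1=\nabla x_1\cdot\nabla x_2\,ds\wedge dt,\\
dx_1\wedge dy_2=|\nabla x_1|^2\,ds\wedge dt,\qquad
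dy_1\wedge dy_2=dx_1\wedge dx_2 .
\end{gather*}
The first line shows that $y\cdot dx$ is closed and gives $W_{12}$. The second
gives $W_{22}>0$ and $\det D^2W=1$.
\end{proof}

To produce such diffeomorphisms we use the Rad\'o--Kneser--Choquet theorem in
the following form [D, Chapters 3 and 4]. \emph{Let $\varphi$ be nondecreasing,
with $\varphi(\tau+2\pi)=\varphi(\tau)+2\pi$. If $\varphi$ is continuous, then
the Poisson integral of $e^{i\varphi(\tau)}$ is an orientation preserving
diffeomorphism of $\D$ onto $B_1$. If $e^{i\varphi}$ is a step function taking
at least three values on nondegenerate arcs, then the same holds with $B_1$
replaced by the interior of the polygon with these vertices.}

We now define the comparison solutions. For $-1<h<1$ and
$0<\gamma<\gamma_h:=\frac{\pi}{2(1+|h|)}$, set
\[
\rho=\sqrt{1-h^2},\qquad\alpha=(1+h)\gamma,\qquad\beta=(1-h)\gamma,
\]
so that $\alpha,\beta\in(0,\pi/2)$. Let $K_h\subset\overline B_1$ be the closed
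kite with vertices $\pm e_2$ and $(\pm\rho,h)$. Define
\begin{gather}
\mu(h,\gamma)=\frac{\rho\,(\sin\alpha+\sin\beta)}
{(1-h)\cos\alpha+(1+h)\cos\beta},\label{defmu}\\
A_+=\frac{2\rho}{\pi}\log\frac{\sin(\frac\pi4+\frac\beta2)}
{\sin(\frac\pi4-\frac\alpha2)},\qquad
A_-=\frac{2\rho}{\pi}\log\frac{\sin(\frac\pi4+\frac\alpha2)}
{\sin(\frac\pi4-\frac\beta2)}.\label{defA}
\end{gather}

\begin{lemma}\label{Lkite}
There is a convex function $W\in C(K_h)$, solving \eqref{MA} in the interior of
$K_h$, with the following properties.

\emph{(i)} $DW(0)=0$, $W_{12}(0)=0$ and $W_{22}(0)=\mu(h,\gamma)$.

\emph{(ii)} $\partial W(q)$ is empty if $q\in\partial K_h$ is not a vertex.

\emph{(iii)} If $p\in\partial W(\pm e_2)$, then $\pm p_2\ge A_\pm$.
\end{lemma}

\begin{proof}
Let $x(z)$ be the Poisson integral of the step function of $e^{i\tau}$ with the
values $(\rho,h)$, $e_2$, $(-\rho,h)$, $-e_2$ on the respective intervals
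\[
(-\beta,\alpha),\quad(\alpha,\pi-\alpha),\quad(\pi-\alpha,\pi+\beta),\quad
(\pi+\beta,2\pi-\beta).
\]
It maps $\D$ diffeomorphically onto the interior of $K_h$. Each of the four
jump points $z_j\in\partial\D$ corresponds to a side of $K_h$. Let $\nu_j$ be
the outer normal to that side whose length is the length of the side. The
Poisson integral of a real step function with jumps $b_j$ at $z_j$ is, up to a
constant, the real part of $\frac i\pi\sum b_j\log(1-z/z_j)$. Hence Lemma
\ref{Lrep} applies with
\begin{equation}
y(z)=-\frac1\pi\sum_{j=1}^4\nu_j\log|z-z_j| \label{defy}
\end{equation}
and gives a solution $W$ with $DW(x(z))=y(z)$.

Along a radius of $\D$ that ends inside one of the four arcs, $x$ tends to the
corresponding vertex, and $W(x)\le W(0)+x\cdot y$ stays bounded above. So the
lower semicontinuous convex extension of $W$ is finite at the vertices, and
hence on $K_h$. A finite lower semicontinuous convex function on a compact
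convex polygon is continuous [R, Theorem 10.2]. Thus $W\in C(K_h)$.

The function $x_1$ is odd in $s$, and $x_2$ is even in $s$. We have $y(0)=0$
and $\pi x_2(0)=h(\alpha+\beta)-\alpha+\beta=0$, so $x(0)=0$. By symmetry
$\partial_tx_1(0)=\partial_sx_2(0)=0$, and the first Fourier coefficients of
the boundary data give
\[
\partial_sx_1(0)=\frac{2\rho}\pi(\sin\alpha+\sin\beta),\qquad
\partial_tx_2(0)=\frac2\pi\big[(1-h)\cos\alpha+(1+h)\cos\beta\big].
\]
Now (i) follows from Lemma \ref{Lrep}.

As $z$ tends to $z_k$, the limit points of $x(z)$ lie on the $k$th side. At all
other points of $\partial\D$ the limit of $x(z)$ is a vertex. So if $x(z)$
tends to a point $q$ in the relative interior of the $j$th side, then
$z\to z_j$, and $DW\cdot\nu_j\to+\infty$ by \eqref{defy}. A subgradient $p$ at
$q$ would satisfy $p\cdot\nu_j\ge DW(q-r\nu_j)\cdot\nu_j$ for all small $r>0$,
which is impossible. This proves (ii).

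Finally, $x$ maps the segment $(-i,i)$ onto the diagonal $(-e_2,e_2)$. The
second component of $\nu_j$ is $\rho$ on the two upper sides and $-\rho$ on the
two lower sides, so \eqref{defy} gives $y_2(\pm i)=\pm A_\pm$. Monotonicity of
$\partial W$ along the diagonal yields (iii).
\end{proof}

The next inequality says that the square is the extremal kite.

\begin{lemma}\label{Lineq}
We have $\mu(h,\gamma)\le\sinh\big[\frac\pi4(A_++A_-)\big]$. When $h=0$, both
sides equal $\tan\gamma$.
\end{lemma}

\begin{proof}
By symmetry we take $h\ge0$. Let
\[
G(\theta)=\log\tan\Big(\frac\pi4+\frac\theta2\Big)=\int_0^\theta\sec\tau\,d\tau,
\]
so that $\tanh G=\sin\theta$ and $\cosh G=\sec\theta$. Put $a=G(\alpha)$,
$b=G(\beta)$ and $\ell=(a+b)/2$. Then $\frac\pi4(A_++A_-)=\rho\ell$, and the
statement for $h=0$ follows. Let $h>0$. Since $G$ is convex on $[0,\pi/2)$ and
$G(0)=0$, we have $a/b\ge(1+h)/(1-h)$, that is, $(a-b)/2\ge h\ell$. Hence
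\[
\mu(h,\gamma)=\frac{\rho\sinh(a+b)}{(1+h)\cosh a+(1-h)\cosh b}
\le\frac{\rho\sinh(a+b)}{\cosh a+\cosh b}
=\frac{\rho\sinh\ell}{\cosh\frac{a-b}2}\le\frac{\rho\sinh\ell}{\cosh h\ell}.
\]
Because $\rho^2+h^2=1$, Euler's product gives
\begin{align*}
\frac{\sinh\ell}{\ell}=\prod_{k\ge1}\Big(1+\frac{\ell^2}{k^2\pi^2}\Big)
&\le\prod_{k\ge1}\Big(1+\frac{\rho^2\ell^2}{k^2\pi^2}\Big)
\Big(1+\frac{h^2\ell^2}{k^2\pi^2}\Big)\\
&=\frac{\sinh\rho\ell}{\rho\ell}\,\frac{\sinh h\ell}{h\ell}
\le\frac{\sinh\rho\ell}{\rho\ell}\cosh h\ell .
\end{align*}
Together these inequalities give $\mu(h,\gamma)\le\sinh\rho\ell$.
\end{proof}

We end this section with the comparison itself.

\begin{proposition}\label{Pcomp}
Let $w$ solve \eqref{MA} on $\overline B_1$, with $Dw(0)=0$, $w_{12}(0)=0$ and
$w_{22}(0)=\mu(h,\gamma)$. Then $w_2(e_2)\ge A_+$ or $-w_2(-e_2)\ge A_-$.
\end{proposition}

\begin{proof}
Take $W$ from Lemma \ref{Lkite}, with $W(0)=w(0)$, and set $v=w-W$ on $K_h$. By
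(i) and the equation, $v$, $Dv$ and $D^2v$ vanish at the origin. By (ii),
$v\not\equiv0$. In the interior of $K_h$ the function $v$ is analytic and
satisfies the elliptic equation $\sum a^{jk}\partial_{jk}v=0$, where $(a^{jk})$
is the cofactor matrix of $D^2w+D^2W$. Its first nonzero Taylor term at the
origin therefore becomes, after a linear change of variables, a harmonic
polynomial of degree $d\ge3$. So there are $2d$ short open segments issuing
from the origin on which $v$ is alternately positive and negative.

The $d$ positive segments lie in different components of the relatively open
set $\{v>0\}\subset K_h$. Otherwise there would be a Jordan curve in
$\{v>0\}\cup\{0\}$ that coincides near the origin with two of them. This curve
would enclose points of a negative segment, contrary to the minimum principle.

On each of these components $v$ attains a positive maximum, at a point $q$
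which is a local maximum point of $v$ on $K_h$. By the strong maximum principle
and analyticity, $q\in\partial K_h$. For $x\in K_h$ near $q$,
\[
W(x)-W(q)\ge w(x)-w(q)\ge Dw(q)\cdot(x-q).
\]
Since $W$ is convex, it follows that $Dw(q)\in\partial W(q)$. By (ii), $q$ is a
vertex. We obtain at least three different vertices in this way, so one of them
is $e_2$ or $-e_2$. Now apply (iii).
\end{proof}

\section{Proof of Theorem \ref{T1}}

Replacing $u$ by $R^{-2}(u(Rx)-u(0))$, we assume that $R=1$ and $u(0)=0$.

\textbf{The exact inequality.} By \eqref{defw}, inequality \eqref{exact} is the
first assertion of the following proposition. The second assertion will be used
in Section 4.

\begin{proposition}\label{Pmain}
Let $w$ solve \eqref{MA} on $\overline B_1$, and let $\xi$ be a unit
eigenvector of $D^2w(0)$ with eigenvalue $\mu$. Set
$d_\pm=\pm\big(w_\xi(\pm\xi)-w_\xi(0)\big)$. Then
\begin{equation}
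\mu\le\sinh\Big[\frac\pi4(d_++d_-)\Big]. \label{schwarz}
\end{equation}
Moreover $d_\pm\ge\omega(\mu)$, where $\omega$ is a universal function with
$\omega(\mu)\to\infty$ as $\mu\to\infty$.
\end{proposition}

\begin{proof}
We rotate the coordinates and subtract a linear function, so that $\xi=e_2$ and
$Dw(0)=0$. For fixed $h$, the numerator in \eqref{defmu} increases with
$\gamma$ and the denominator decreases. Thus, as $\gamma$ runs over
$(0,\gamma_h)$, the value $\mu(h,\gamma)$ increases strictly from $0$ to
\[
\mu^*(|h|)=\sqrt{\frac{1-|h|}{1+|h|}}\ \cot\frac{\pi|h|}{2(1+|h|)},
\]
where $\mu^*(0)=\infty$. The function $\mu^*$ decreases strictly from $\infty$
to $0$ on $(0,1)$. Define $h_0\in(0,1)$ by $\mu^*(h_0)=\mu$. For each
$h\in I=(-h_0,h_0)$ there is exactly one $\gamma(h)$ with
$\mu(h,\gamma(h))=\mu$. By strict monotonicity, $\gamma(h)$ is continuous on
$I$ and tends to $\gamma_{h_0}$ at both ends.

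Let $A_\pm(h)$ be the corresponding values of \eqref{defA}. They satisfy
$A_+(-h)=A_-(h)$. As $h\to h_0$ we have $\alpha\to\pi/2$, and so
\begin{equation}
A_+(h)\to\infty,\qquad A_-(h)\to\omega(\mu):=
-\frac2\pi\sqrt{1-h_0^2}\,\log\sin\frac{\pi h_0}{2(1+h_0)}. \label{ends}
\end{equation}
The two sets $I_\pm=\{h\in I:\ d_\pm\ge A_\pm(h)\}$ are closed in $I$. They
cover $I$ by Proposition \ref{Pcomp}. By \eqref{ends}, $I_+$ omits all $h$ near
$h_0$, and $I_-$ omits all $h$ near $-h_0$. So both sets are nonempty. Since
$I$ is connected, they have a common point $h$. At this point Lemma \ref{Lineq}
gives
\[
\mu\le\sinh\Big[\frac\pi4\big(A_+(h)+A_-(h)\big)\Big]
\le\sinh\Big[\frac\pi4(d_++d_-)\Big].
\]

All $h$ near $h_0$ belong to $I_-$, so $d_-\ge\omega(\mu)$ by \eqref{ends}. In
the same way $d_+\ge\omega(\mu)$. As $\mu\to\infty$ we have $h_0\to0$, and
hence $\omega(\mu)\to\infty$.
\end{proof}

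\textbf{Sharpness of the exact inequality.} Given $\mu>0$, take the maps $x,y$
from the proof of Lemma \ref{Lkite} with $h=0$ and $\gamma=\arctan\mu$. On the
arc of small length $\delta$ centered at each $z_j$, change the boundary values
of $x$ so that they run at constant speed along the quarter circle between the
two vertices. The new Poisson integral $x^\delta$ is a diffeomorphism of $\D$
onto $B_1$ that commutes with the reflections in both axes. Let $y^\delta$ be
its conjugate map as in Lemma \ref{Lrep}, with $y^\delta(0)=0$. We obtain a
solution $W^\delta$ on $B_1$ whose Hessian at the origin is diagonal.

The boundary values of $x^\delta-x$ tend to zero in $L^1$ and vanish in fixed
neighborhoods of $\pm i$. By the Schwarz integral formula,
$Dx^\delta(0)\to Dx(0)$ and $y^\delta(\pm i)\to y(\pm i)$ as $\delta\to0$. Thus
\[
W^\delta_{22}(0)\to\mu,\qquad
\lim_{r\to1}W^\delta_2(\pm re_2)=y_2^\delta(\pm i)\to\pm A_\pm .
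\]
For $r<1$ the function $r^{-2}W^\delta(rx)$ solves \eqref{MA} on
$\overline B_1$. Let $r\to1$ and then $\delta\to0$. By the equality case of
Lemma \ref{Lineq}, both sides of \eqref{schwarz} tend to $\mu$. Formula
\eqref{defw} transfers these examples to every $\Theta\in(0,\pi)$.

\textbf{The uniform estimate.} If $H$ is a nonnegative harmonic function on a
disk of radius one with center $p$, then
\begin{equation}
|D^2H(p)|\le4H(p). \label{cara}
\end{equation}
Indeed, $H(p+z)=H(p)+\operatorname{Re}\sum_{k\ge1}b_kz^k$ with
$|b_k|\le2H(p)$. When $\Theta=0$, we apply this to $N-u$ and get
$|D^2u(0)|\le4N$, which implies \eqref{uniform}.

Now let $\Theta>0$, define $w$ by \eqref{defw}, and set
\[
\mu=|D^2w(0)|\ge1,\qquad\delta=\sigma N-\frac{1-c}2 .
\]
Then $w(0)=0$, and $w\le\frac12+\delta$ on $\partial B_1$. The comparison
principle for \eqref{MA} gives
\begin{equation}
w\le\tfrac12|x|^2+\delta\quad\text{on }\overline B_1. \label{above}
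\end{equation}
In particular $\delta\ge0$. We claim that
\begin{equation}
\mu-1\le25\sinh(\pi\delta/2). \label{claim}
\end{equation}

Suppose first that $\delta\ge1/16$. Choose coordinates in which $D^2w(0)$ is
diagonal and $w_{22}(0)=\mu$. For $0<r\le1$, the function $r^{-1}w(x_1,rx_2)$
solves \eqref{MA} on $\overline B_1$. Applying \eqref{schwarz} to it, we get
\[
w_2(0,r)-w_2(0,-r)\ge\frac4\pi\operatorname{arcsinh}(r\mu)
\ge\frac4\pi\log(2r\mu).
\]
Integration in $r$ yields
\[
1+2\delta\ge w(e_2)+w(-e_2)\ge\frac4\pi\big(\log(2\mu)-1\big).
\]
Since $e^{1+\pi/4}<6$, we obtain $\mu\le3E$, where $E=e^{\pi\delta/2}>1.1$. For
$E\ge1.1$ we have $3E-1\le\frac{25}2(E-E^{-1})$, and \eqref{claim} follows.

Suppose next that $\delta<1/16$. We use the Lewy coordinates
$\zeta=x+Dw(x)$. Since $w$ is convex, the map $x\mapsto\zeta$ does not decrease
distances. It is a diffeomorphism of $B_1$ onto a domain that contains the unit
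disk about $p=Dw(0)$. On this domain set
\[
\psi(\zeta)=w(x)+\tfrac12|\zeta-x|^2
=\min_{x'\in B_1}\big[w(x')+\tfrac12|\zeta-x'|^2\big].
\]
Then $D\psi=\zeta-x$ and $D^2\psi=I-(I+D^2w)^{-1}$, which has trace one by
\eqref{MA}. So $H=\frac14|\zeta|^2+\delta-\psi$ is harmonic.

Convexity and \eqref{above} give $|p|\le\frac12+\delta<1$. If $|\zeta-p|<1$, we
may therefore take $x'=\zeta/2$, and \eqref{above} shows that $H(\zeta)\ge0$.
Also $H(p)=\delta-\frac14|p|^2\le\delta$. By \eqref{cara},
\[
\frac{\mu-1}{2(\mu+1)}=|D^2H(p)|\le4\delta .
\]
Hence $\mu-1\le16\delta/(1-8\delta)\le32\delta$, which gives \eqref{claim} in
this case too.

Finally, by \eqref{norms} and \eqref{claim},
\begin{align*}
\sigma|D^2u(0)|&\le25\sinh\frac{\pi\delta}2+(1-c)\\
&\le25\sinh\Big(\frac{\pi\delta}2+\frac\pi4(1-c)\Big)
=25\sinh\Big(\frac\pi2\sigma N\Big).
\end{align*}
This is \eqref{uniform}, and Theorem \ref{T1} is proved.

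\section{Proof of Theorem \ref{T2}}

For $c\in[-1,1]$ and $m\ge2$, let $L(c,m)$ be the supremum of $|D^2w(0)|$ over
the solutions of \eqref{MA} on $B_1$ with $|Dw-cx|\le m$. By \eqref{defw} and
\eqref{norms}, for $M\sin\Theta\ge2$ we have
\begin{equation}
\sin\Theta\ \Lambda(\Theta,M)=L(\cos\Theta,M\sin\Theta)-\cos\Theta. \label{LL}
\end{equation}

Write $g(s)=\sqrt{1-s^2}$. Let $T$ and $f$ be even continuous functions on
$[-1,1]$ with $|T|\le1$, $0\le f\le g$ and $f\not\equiv0$. Denote by $P_{T,f}$
the bounded harmonic function on the half strip
\[
S_T=\{(s,t):\ |s|<1,\ t<T(s)\}
\]
with boundary values $f(s)$. It is even in $s$, continuous on
$\overline{S}_T$, and zero for $s=\pm1$. The maximum principle holds for
bounded functions on $S_T$, and concave functions of $s$ are superharmonic.
Hence $0<P_{T,f}\le g(s)$ in $S_T$. For $t\le-2$, separation of variables gives
\begin{equation}
P_{T,f}(s,t)=a_{T,f}\,e^{\pi t/2}\cos\frac{\pi s}2+O(e^{\pi t}),
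\label{expand}
\end{equation}
where the gradient of the remainder is also $O(e^{\pi t})$, and
\begin{equation}
a_{T,f}=e^{\pi}\int_{-1}^1P_{T,f}(s,-2)\cos\frac{\pi s}2\,ds>0. \label{coef}
\end{equation}
We abbreviate $a(c)=a_{cg,g}$, so that $\kappa(\Theta)=1/(\pi a(\cos\Theta))$.
For $c=0$ the variables separate up to $t=0$, and
\[
a(0)=\int_{-1}^1\sqrt{1-s^2}\,\cos\frac{\pi s}2\,ds=2J_1(\pi/2).
\]

\begin{proposition}\label{Pasym}
For each $c\in[-1,1]$,
\[
\lim_{m\to\infty}e^{-\pi m/2}L(c,m)=\frac1{\pi a(c)}.
\]
\end{proposition}

\begin{proof}
Fix $c$ and $\eta\in(0,1)$.

\emph{Upper bound.} Let $Q=P_{cg,(g-\eta)^+}$, and let $a_\eta$ be its
coefficient \eqref{coef}. Since $|Q-P_{cg,g}|\le\eta$, we have
$a_\eta\to a(c)$ as $\eta\to0$. Put $m'=m+\eta$. We show that, for all large
$m$, every solution on $\overline B_1$ with $|Dw-cx|\le m$ satisfies
\begin{equation}
\varepsilon:=|D^2w(0)|^{-1}>(1-\eta)\,\pi a_\eta\,e^{-\pi m'/2}. \label{goal}
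\end{equation}
This gives the upper bound: apply it to $r^{-2}w(rx)$, and let $r\to1$, then
$m\to\infty$, and then $\eta\to0$.

Suppose that \eqref{goal} fails along a sequence of solutions with
$m\to\infty$. We rotate so that $w_{12}(0)=0$ and $w_{22}(0)=1/\varepsilon$,
and we set $t_0=w_2(0)$. Since $\varepsilon\to0$ and $|w_2(\pm e_2)|\le m+1$,
the second assertion of Proposition \ref{Pmain} gives $m-|t_0|\to\infty$.

The map $(s,t)=(x_1,w_2(x))$ is a diffeomorphism of $\overline B_1$ onto its
image. Regard $X=x_2$ and $Y=w_1$ as functions of $(s,t)$. By \eqref{MA},
\[
X_t=Y_s=1/w_{22},\qquad X_s=-Y_t=-w_{12}/w_{22}.
\]
So $X$ is harmonic, $X(0,t_0)=0$ and $\nabla X(0,t_0)=(0,\varepsilon)$. Since
$w_2$ increases along vertical chords, the bound $|w_2-cx_2|\le m$ at their
endpoints gives
\begin{equation}
|t|\le m+cg(s)\quad\text{on the image of }\overline B_1. \label{trange}
\end{equation}

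We now build a harmonic function with the same value and gradient as $X$ at
$(0,t_0)$. We may assume that $\varepsilon<\eta$. For $|h|\le\varepsilon$ and
$\rho=\sqrt{1-h^2}$, set
\[
E_h(s,t)=Q\Big(\frac s\rho,\frac{t-m'}\rho\Big)
-Q\Big(\frac s\rho,\frac{-t-m'}\rho\Big),\qquad
b_\pm=\exp\frac{\pi(\pm t_0-m')}{2\rho}.
\]
Because $m-|t_0|\to\infty$, the expansion \eqref{expand} gives, uniformly in
$h$,
\begin{align*}
|E_h(0,t_0)|&\le(a_\eta+o(1))(b_++b_-),\\
\partial_tE_h(0,t_0)&=\big(\tfrac\pi2a_\eta+o(1)\big)(b_++b_-)
\ge(\pi a_\eta+o(1))\,e^{-\pi m'/2}.
\end{align*}
In the last step we used $b_++b_-\ge2e^{-\pi m'/(2\rho)}$ and
$m'\varepsilon^2\to0$. Since \eqref{goal} fails, for large $m$ the number
$\theta(h)=\varepsilon/\partial_tE_h(0,t_0)$ satisfies
\[
0<\theta(h)<1,\qquad|\theta(h)E_h(0,t_0)|<\varepsilon .
\]
By the intermediate value theorem, $h+\theta(h)E_h(0,t_0)=0$ for some
$h\in(-\varepsilon,\varepsilon)$. Fix this $h$, and set
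$\Phi=h+\theta(h)E_h$. As $\Phi$ is even in $s$, the function $X-\Phi$ vanishes
at $(0,t_0)$ together with its gradient.

Let $\Omega$ be the image of $B_1\cap\{|x_1|<\rho\}$ in the $(s,t)$ plane. It
is a Jordan domain. For $|s|\le\rho$ we have
$0\le g(s)-\rho g(s/\rho)\le|h|<\eta$. By \eqref{trange}, both arguments of $Q$
in $E_h$ therefore lie in $\overline S_{cg}$ when $(s,t)\in\overline\Omega$,
and in $S_{cg}$ when $(s,t)\in\Omega$. So $\Phi$ is harmonic in $\Omega$ and
continuous on $\overline\Omega$. The concave function $g(\rho s)-|h|$ is at
least $(g(s)-\eta)^+$ on $[-1,1]$, and hence it dominates $Q$. Since $Q\geq0$,
it follows that
\[
|\Phi|\le|h|+\theta(h)\big(g(s)-|h|\big)\le g(s)
\quad\text{on }\overline\Omega,
\]
and the last inequality is strict at $s=0$.

On the upper arc of $\partial\Omega$ we have $X=g(s)$, so $X-\Phi\ge0$. On the
lower arc $X=-g(s)$, so $X-\Phi\le0$. If $h\ne0$, there are also two vertical
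sides. There $\Phi=h$ and $|X|\le|h|$, so $h(X-\Phi)\le0$ on both sides. Thus
$\partial\Omega$ consists of one arc where $X-\Phi\ge0$ and one arc where
$X-\Phi\le0$, and $X-\Phi$ is not identically zero on $\partial\Omega$. Map
$\Omega$ conformally onto $\D$, sending $(0,t_0)$ to $0$. This map extends to a
homeomorphism of the closures, and we contradict Lemma \ref{Lsign}. So
\eqref{goal} holds.

\emph{Lower bound.} Let $T=cg$ if $c\ge0$, and $T=\min\{cg,-\eta\}$ if $c<0$.
Then $cg-\eta\le T\le cg$. Also $S_T$ is a Lipschitz domain, because in the
first case it is convex and in the second case $T$ is Lipschitz. Put
$P=P_{T,g}$ and $a'=a_{T,g}$. Since $P\le g(s)$, the maximum principle gives
\[
P(s,t-\eta)\le P_{cg,g}(s,t)\ \text{ in }S_{cg},\qquad
P(s,t-\tau)\le P(s,t)\ \text{ in }S_T\text{ for }\tau>0.
\]
The first inequality shows that $a'\le e^{\pi\eta/2}a(c)$. The second, with the
strong maximum principle, shows that $P_t>0$.

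The harmonic conjugate of $P$ is bounded. Indeed, $\nabla P$ decays
exponentially as $t\to-\infty$. On the remaining bounded part of $S_T$, the
function $P$ is H\"older continuous up to the boundary, with some exponent
$\vartheta>0$, because the domain is Lipschitz and the data are H\"older. Hence
$|\nabla P|\le C\operatorname{dist}(\cdot,\partial S_T)^{\vartheta-1}$ there,
and this has uniformly bounded integrals along nontangential paths to the
boundary.

On the domain $\Omega_m=\{|s|<1,\ |t|<m+T(s)\}$ define
\[
X=(1+\eta)\big[P(s,t-m)-P(s,-t-m)\big].
\]
Then $X$ is odd in $t$ and $X_t>0$. There is a function $Y$, bounded
independently of $m$, such that $X-iY$ is holomorphic. By \eqref{expand},
$P(s,t)\le Ce^{\pi t/2}(1-|s|)$ for $t\le-2$. So, for large $m$,
\[
X(s,m+T(s))\ge(1+\eta)(1-Ce^{-\pi m})\,g(s)\ge g(s).
\]
Hence $x=(s,X)$ is an orientation preserving diffeomorphism of $\Omega_m$ onto
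a domain that contains $B_1$. Lemma \ref{Lrep} gives a solution $w$ of
\eqref{MA} on $B_1$ with $Dw=(Y,t)$ and
\[
w_{22}(0)=\frac1{X_t(0,0)}=\frac{e^{\pi m/2}}{(1+\eta)(\pi a'+o(1))}.
\]

The preimage of $B_1$ is the set $\{|X|<g(s)\}\subset\Omega_m$, and $|X|=g(s)$
on its boundary. At the boundary points with $t\ge0$ we have $X=g(s)$, and so
\[
-1\le t-cX\le m+T(s)-cg(s)\le m.
\]
By oddness and the maximum principle, $|w_2-cx_2|=|t-cX|\le m$ on $B_1$. Since
$w_1-cx_1=Y-cs$ is bounded independently of $m$, we get
$|Dw-cx|\le\sqrt{m^2+C}\le m+\eta$ for large $m$. Thus
$L(c,m+\eta)\ge w_{22}(0)$, and
\[
\liminf_{m\to\infty}e^{-\pi m/2}L(c,m)\ge
\frac{e^{-\pi\eta}}{(1+\eta)\,\pi a(c)}.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

We now deduce Theorem \ref{T2}. From the definition of $L$,
\[
L(c,m)\le L(c',m+|c-c'|)\qquad\text{for }c,c'\in[-1,1].
\]
It follows that $a(c')\le e^{\pi|c-c'|/2}a(c)$, so $a$ is continuous and lies
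between two positive constants. Comparing $c$ with the nearest point of a fine
finite subset of $[-1,1]$, we also see that the limit in Proposition
\ref{Pasym} is uniform in $c$. With \eqref{LL}, this proves \eqref{asymp}.

For $\Theta>0$, the inequality $\Delta w\ge2$ gives
$\Delta u\ge2(1-c)/\sigma=2\tan(\Theta/2)$. By the divergence theorem, a
solution on $B_1$ with $|Du|\le M$ can therefore exist only if
$M\ge\tan(\Theta/2)$. Conversely, let $\Theta\ge0$ and $M\ge\tan(\Theta/2)$.
Then $|\Theta-\arctan M|\le\arctan M$, so the quadratic
\[
u=\tfrac12Mx_1^2+\tfrac12\tan(\Theta-\arctan M)\,x_2^2
\]
is admissible, and $\Lambda(\Theta,M)\ge M$.

By \eqref{asymp}, the lower bound in \eqref{twosided} holds when $M\sin\Theta$
exceeds an absolute constant. For the remaining values it follows from
$\Lambda(\Theta,M)\ge M$. The upper bound is \eqref{uniform}, applied on
$\overline B_R$ with $R\to1$. Theorem \ref{T2} is proved.

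\section{Proof of Theorem \ref{T3}}

By scaling we take $R=1$.

\textbf{Failure at the threshold.} Choose $r$ with $r\cosh(1/r)=M_*$. For
$0<\varepsilon<1$, define $f:\R^2\to\mathbb{C}=\R^2\subset\R^k$ by
\[
f(x)=\sqrt{1-\varepsilon^2}\ r\cosh\frac{x_1}r\,
\exp\frac{ix_2}{\varepsilon r}.
\]
In the parameters $(s,t)=(x_1,x_2/\varepsilon)$, the map $(x,f)$ is harmonic.
Its two partial derivatives are orthogonal, and both have squared length
$1+(1-\varepsilon^2)\sinh^2(s/r)$. So the graph is minimal. We have $|f|<M_*$
on $\overline B_1$, while $|Df(0)|=\sqrt{1-\varepsilon^2}/\varepsilon$ is
unbounded as $\varepsilon\to0$.

\textbf{The estimate below the threshold.} Suppose that the maps
$f^j:B_1\to\R^{k_j}$ have minimal graphs, that $|f^j|\le M<M_*$, and that
$|Df^j(0)|\to\infty$. After a slight dilation and a slight increase of $M$, we
may assume that each $f^j$ is smooth on $\overline B_1$. Parametrize its graph
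conformally by $(x^j,F^j):\overline\D\to\R^2\times\R^{k_j}$, with $x^j(0)=0$
and with $x^j$ an orientation preserving homeomorphism onto $\overline B_1$.
Both $x^j$ and $F^j$ are harmonic. Since $|F^j|\le M$, the derivatives of $F^j$
satisfy interior bounds that do not depend on $k_j$.

The boundary values of $x^j$ are $e^{i\varphi_j}$, where $\varphi_j$ is
increasing and $\varphi_j(\tau+2\pi)=\varphi_j(\tau)+2\pi$. By Helly's theorem
we may assume that $\varphi_j\to\varphi$ pointwise. Then $x^j$ converges,
locally smoothly, to the Poisson integral $x$ of $e^{i\varphi}$, and $x(0)=0$.
Since $Df^j(0)=DF^j(0)\,Dx^j(0)^{-1}$ is unbounded, $Dx(0)$ is singular. After
a rotation, $\nabla x_2(0)=0$. As $\varphi$ is monotone, Lemma \ref{Lsign}
applies to $\sin\varphi$ and gives $x_2\equiv0$. So $x_1$ has the boundary
values $1$ and $-1$ on two complementary half circles. It is therefore the real
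part of a conformal map of $\D$ onto the strip $\{|s|<1\}$.

From now on we use the coordinates $(s,t)$ of this strip, in which
$x^j\to(s,0)$ locally smoothly. By conformality,
\[
|F^j_t|^2-|F^j_s|^2=|x^j_s|^2-|x^j_t|^2\to1 .
\]
Let $U^j=|F^j|^2$. For every $b\in\R$, the inequality $|F^j_s-bF^j|^2\ge0$
gives
\[
\Delta U^j=2+4|F^j_s|^2+o(1)\ge2+4bU^j_s-4b^2U^j+o(1),
\]
locally uniformly. A subsequence of $U^j$ converges locally smoothly to a
function $U$ on the strip, with
\[
0\le U\le M^2,\qquad\Delta U\ge2+4bU_s-4b^2U\quad\text{for all }b\in\R.
\]
By the interior bounds for $F^j$, each derivative of $U$ is bounded on every
narrower strip. So, along some sequence $l\to\infty$, the averages
$\frac1{2l}\int_{-l}^lU(s,t)\,dt$ converge in $C^2_{\rm loc}(-1,1)$ to a
function $q(s)$, and the averages of $U_{tt}$ tend to zero. Hence
\[
0\le q\le M^2,\qquad q''\ge2+4bq'-4b^2q\quad\text{for all }b\in\R.
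\]

Let $\delta>0$ and $r(s)=\sqrt{q(s)+\delta}$. The last inequality remains true
with $r^2$ in place of $q$. Taking $b=r'/r$ at each point, we obtain
\[
rr''\ge1+(r')^2 .
\]
After a reflection we may assume that $r'(0)\ge0$, so that $r'\ge0$ on $[0,1)$.
Then $(1+(r')^2)/r^2$ is nondecreasing on $[0,1)$, and hence
$r''\ge r/r(0)^2$. It follows that $r(s)\ge r(0)\cosh(s/r(0))$. Letting
$s\to1$, we get
\[
\sqrt{M^2+\delta}\ge r(0)\cosh\frac1{r(0)}\ge M_*.
\]
For small $\delta$ this contradicts $M<M_*$. Theorem \ref{T3} is proved.

\end{document}
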